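\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

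\begin{document}
\title{Attaining the minimax rate of the true model\\ under a small-ball condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a convex class that satisfies a small-ball condition, let $\Psi$ be a regularization function and let $f^*$ minimize the squared risk in $F$. Lecu\'e and Mendelson bounded the error of regularized least squares by two terms: the error of least squares in the true model $F^*=\{f\in F:\Psi(f)\le\Psi(f^*)\}$, and a term $\lambda\Psi(f^*)$ that pays for not knowing $F^*$.

Given a bound on the variance of the noise, we show that a data-driven choice of $\lambda$ removes the second term, with no logarithmic loss. We then improve the first term. If the $L_2$ metric is known up to constants, one procedure attains a rate governed by the local entropy of $F^*$ at $f^*$, for an arbitrary $\Psi$ and with no moment assumption on the design beyond $L_2$. When $\Psi$ is convex and either $F$ is a linear space or the model is well specified, it attains the minimax rate of $F^*$, for every radius, noise level and subgaussian confidence level. Examples show that none of the added hypotheses can be dropped, and that no choice of $\lambda$ achieves as much.
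\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair, where $X$ has law $\mu$ and $Y\in L_2$. Let $F\subset L_2(\mu)$ be closed and convex; after a translation we may assume that $0\in F$. Put $\ell_f(x,y)=(y-f(x))^2$ and
\[
f^*=\argmin_{f\in F}\E\ell_f,\qquad \xi=Y-f^*(X),\qquad \cE(f)=\E\ell_f-\E\ell_{f^*}.
\]
The task is to estimate $f^*$ in $L_2(\mu)$ from independent copies of $(X,Y)$.

When $F$ is large, one ranks its elements by a function $\Psi:F\to[0,\infty)$ and hopes that $\Psi(f^*)$ is small. Write
\[
F_\rho=\{f\in F:\Psi(f)\le\rho\},\qquad F^*=F_{\Psi(f^*)},
\]
and call $F^*$ the \emph{true model}. The standard procedure is regularized empirical risk minimization (RERM),
\[
\hat f_\lambda\in\argmin_{f\in F}\big(P_N\ell_f+\lambda\Psi(f)\big),
\]
where $P_N$ is the empirical mean over $N$ observations. Throughout, the class satisfies the following condition.

\begin{Assumption}\label{a:sb}
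There are $\kappa,\eps>0$ such that $\Pr(|u(X)|\ge\kappa\|u\|_{L_2})\ge\eps$ for every $u\in F-F$.
\end{Assumption}

\subsection{The price of regularization}

Our starting point is the main theorem of Lecu\'e and Mendelson \cite[Theorem 1.9]{LM2}. There, $\Psi$ is even and convex, vanishes at $0$, and satisfies the triangle inequality up to a factor $\eta$. The function $r(\rho)$ dominates the Rademacher fixed points of the quadratic and multiplier processes in $\{f\in F:\Psi(f-f^*)\le\rho\}$, and tends to $0$ with $\rho$. The threshold $\lambda_0$ is, up to a constant, the largest ratio between the local oscillation of the multiplier process at radius $\rho$ and $\rho$ itself. For $\lambda>\lambda_0$, with probability at least $1-2\delta-2e^{-N\eps^2/2}$,
\begin{equation}\label{eq:LM}
\|\hat f_\lambda-f^*\|_{L_2}^2\le\max\Big\{r^2\big(10\eta\Psi(f^*)\big),\ \frac{32}{\kappa^2\eps}\lambda\Psi(f^*)\Big\}.
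\end{equation}

Their benchmark is the minimax rate in $F^*$, and \eqref{eq:LM} can miss it in two ways. First, the second term may exceed the first by an arbitrary factor. For the LASSO with standard Gaussian design, Gaussian noise of variance $\sigma^2$ and $N\gg d$, the first term is at most of order $\sigma^2d/N$, whereas the second grows linearly with $\|t^*\|_1$. Second, the first term may itself be far too large: for $\ell_p$ regularization with $1<p<2$ it can be polynomial in $d$ when the minimax rate is logarithmic in $d$. This suggests a strong form of Question 1.3 in \cite{LM2}.

\begin{Question}\label{q}
Can a procedure that is not told $\Psi(f^*)$ attain the minimax rate in $F^*$, for general $F$ and $\Psi$, under a small-ball condition?
\end{Question}

We control the noise as follows.

\begin{Assumption}\label{a:noise}
The learner knows $\sigma>0$ such that $\E\xi^2\le\sigma^2$ and $\E\xi^2u^2(X)\le\sigma^2\|u\|_{L_2}^2$ for every $u\in F-F$.
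\end{Assumption}

This holds if $\E(\xi^2|X)\le\sigma^2$. By H\"older's inequality it also holds, with $\sigma$ proportional to $\|\xi\|_{L_q}$, in the subgaussian setting of \cite[Section 5]{LM2}. In a noise-free problem, $\sigma$ may be taken arbitrarily small.

Our procedures receive $2N$ observations, split into two halves. We fix a confidence parameter with
\begin{equation}\label{eq:delta}
0<\delta\le1/8,\qquad \log(1/\delta)\le cN,
\end{equation}
where $c$ is a small constant, and set
\[
r_0=\sigma\sqrt{\frac{\log(1/\delta)}N},\qquad \nu=\min\{\diam F^*,r_0\}.
\]
Theorem \ref{t:lower} shows that an error of order $\nu$ is unavoidable even when $F^*$ is known.

\subsection{The small-ball method and the choice of $\lambda$}

\begin{Definition}
Let $\theta_0=\kappa^2\eps/16$. A number $r_*\ge0$ is \emph{$\delta'$-admissible} if, with probability at least $1-\delta'$, every $u\in F^*-f^*$ satisfies
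\begin{equation}\label{eq:adm}
|P_N\xi u-\E\xi u|\le\frac{\theta_0}4\max\{\|u\|_{L_2}^2,r_*^2\},\qquad
P_Nu^2\ge\theta_0\|u\|_{L_2}^2\ \text{ if }\|u\|_{L_2}\ge r_*.
\end{equation}
\end{Definition}

These are the two estimates supplied by the small-ball method. In particular, by \cite[Theorem 1.6]{LM2}, the number $r_*=r(10\eta\Psi(f^*))$ is admissible with $\delta'=\delta+2e^{-N\eps^2/2}$, because $\Psi(f-f^*)\le2\eta\Psi(f^*)$ on $F^*$. Our first result removes the second term of \eqref{eq:LM}.

\begin{Theorem}\label{t:rerm}
Let $\Psi$ be convex and let Assumptions \ref{a:sb} and \ref{a:noise} hold. There is a choice $\hat\lambda\in[0,\infty]$, which depends only on the data and on $F,\Psi,\sigma,\delta,\kappa,\eps$, and a corresponding RERM $\hat f$ computed on the first half of the sample, with the following property. If $r_*$ is $\delta'$-admissible, then with probability at least $1-\delta'-3\delta$,
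\[
\|\hat f-f^*\|_{L_2}\le C\max\{r_*,\nu\}\qquad\text{and}\qquad\cE(\hat f)\le C(r_*^2+r_0^2).
\]
\end{Theorem}

Deswarte and Lecu\'e \cite{DL} reached the minimax rate for the $\ell_1$ norm, with Gaussian design and noise and away from small radii, by using the penalty $r^2(\|t\|_1)$. For general norms, the median-of-means procedures of \cite{LL,LuM} are built from known bounds on the Rademacher fixed points. Theorem \ref{t:rerm} concerns RERM itself, and uses no information on $r(\cdot)$ or $\mu$ beyond $\kappa$ and $\eps$.

\subsection{Minimax rates}

To go below $r_*$, the learner must know the geometry of the class. Let $\cH$ be the closed linear span of $F$ in $L_2(\mu)$.

\begin{Assumption}\label{a:norm}
The learner knows a Hilbert norm $\|\cdot\|$ on $\cH$ with $\|u\|_{L_2}\le\|u\|\le L\|u\|_{L_2}$ for every $u\in\cH$.
\end{Assumption}

For isotropic designs, which cover the concrete examples of \cite[Section 5]{LM2}, the Euclidean norm will do. Let $B(f,r)$ be the closed ball of $\|\cdot\|$, and let $\cM(K,r)$ be the largest cardinality of an $r$-separated subset of $K$, that is, of a subset whose points are at mutual distances at least $r$.

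\begin{Definition}
For a convex set $K\subset\cH$ and $\alpha>0$, let
\begin{align*}
H(K,r)&=\sup_{f\in K}\log\cM\big(K\cap B(f,4r),r\big),\\
\bar\gamma_N(K,\alpha)&=\inf\big\{r>0:H(K,r)\le N\min\{\alpha,r^2/\sigma^2\}\big\}.
\end{align*}
Consider $N$ observations from the model $Y=f(X)+\sigma W$, where $W$ is standard Gaussian and independent of $X$. The \emph{minimax rate} $\cR_N(K)$ is the infimum of all $t$ for which some estimator, which may depend on $K$, $\mu$ and $\sigma$, satisfies $\sup_{f\in K}\Pr(\|\hat f-f\|>t)\le\delta$.
\end{Definition}

Contracting towards $f$ shows that $H(K,r)$ is non-increasing in $r$.

\begin{Theorem}\label{t:lower}
For every convex $K\subset\cH$, every $N\geq1$, every $\sigma\ge0$ and every $\delta\le1/8$,
\[
\cR_N(K)\ge\max\Big\{\frac1{30}\bar\gamma_N(K,36),\ \frac13\min\{\diam K,r_0\}\Big\}.
\]
The small-ball condition is not needed here. For $\sigma=0$ we read $r^2/\sigma^2=\infty$.
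\end{Theorem}

For large noise this is the classical bound obtained from Fano's inequality. In the low-noise regime, Mendelson \cite{M17} gave such a bound for centrally symmetric classes. Our proof does not use symmetry.

The closest upper bounds all concern one given class. Mendelson \cite{M17} obtained the local entropy rate for compact, convex, subgaussian classes, with $L_q$ noise ($q>2$) orthogonal to the class. His bound has an extra term, a Gaussian fixed point times $\exp(-ce^N)$, which he expected to be an artifact. Prasadan and Neykov \cite{PN}, and recently Li and Neykov \cite{LN}, obtained the local entropy rate for well-specified models of finite diameter, under a Bernstein condition on all moments of the increments; \cite{LN} allows noise of finite variance and contaminated data. Bartl and Mendelson \cite{BM} treated arbitrary targets under $L_4$--$L_2$ equivalence, with a rate given by Gaussian widths and a global entropy condition. All these procedures use the $L_2$ metric, exactly or up to constants.

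\subsection{The main result}

Let $b\in[0,\sigma]$ be a known number such that $|\E\xi u(X)|\le b\|u\|$ on $\cH$. One can always take $b=\sigma$. One can take $b=0$ if $\E(Y|X)\in F$, and also, for an arbitrary $Y$, if $F$ is a linear space.

Let $\ell^*(S)$ be the expected supremum over $S$ of the canonical Gaussian process of $(\cH,\|\cdot\|)$. Let $\ell^*(K,t)$ be the supremum of $\ell^*(S)$ over the finite $t$-separated sets $S\subset K$, with $\ell^*(K,\infty)=0$. The constants $c_0$ and $\beta$ below depend only on $\kappa,\eps,L$ and are fixed in Section \ref{s:main}.

\begin{Definition}
A function $f\in F$ is \emph{$r$-regular} if
\begin{align}
\log\cM\big(F_{\Psi(f)}\cap B(f,\beta r),r\big)&\le N\min\{c_0,r^2/\sigma^2\},\label{eq:E}\\
\sigma\,\ell^*\big(F_{\Psi(f)}\cap B(f,2r),r^2/b\big)&\le\sqrt N\,r^2.\label{eq:W}
\end{align}
Let $\gamma(f)$ be the infimum of all $r>0$ such that $f$ is $r'$-regular for every $r'\ge r$.
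\end{Definition}

Condition \eqref{eq:W} is void when $r>4b$, and so at every scale when $b=0$.

\begin{Theorem}\label{t:main}
Let Assumptions \ref{a:sb}--\ref{a:norm} hold and let $\Psi:F\to[0,\infty)$ be arbitrary. There is a procedure $\hat f$, which is not given $\Psi(f^*)$, such that with probability at least $1-\delta$,
\[
\|\hat f-f^*\|\le C\max\big\{\gamma(f^*),\ \nu,\ \exp(-e^{cN})\,\Gamma\big\}.
\]
Here $\Gamma=\|f^*\|$ in general, and $\Gamma=\min\{\|f^*\|,\bar\gamma_N(F^*,c_0)\}$ if all the sets $F_\rho$ are convex.
\end{Theorem}

In the convex case the last term is absorbed by the minimax rate, and Question \ref{q} has a positive answer.

\begin{Corollary}\label{c:minimax}
If, in addition, the sets $F_\rho$ are closed and convex and $b=0$, then with probability at least $1-\delta$,
\[
\|\hat f-f^*\|\le C\max\{\bar\gamma_N(F^*,c_1),\nu\}\le30\,C\,\cR_{\lfloor c_1N/36\rfloor}(F^*),
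\]
where $c_1>0$ depends only on $\kappa,\eps,L$.
\end{Corollary}

Thus a learner who does not know $\Psi(f^*)$ and faces heavy tails does as well, up to constants in the error and the sample size, as the best learner who knows $F^*$ and $\mu$ and faces Gaussian noise. A constant in the sample size is needed, since without noise the minimax rate can drop to $0$ when $N$ reaches the dimension. For $\Psi\equiv0$, the corollary extends the upper bound of \cite{M17} to small-ball classes and removes its extra term.

Compared with \cite{LM2}, we have added Assumption \ref{a:noise} and, for the last two results, Assumption \ref{a:norm} and a different procedure. Section \ref{s:lower} shows that each of these changes is necessary, and that the corollary fails without the hypothesis $b=0$.

\medskip
\noindent{\bf Notation.} Unless they are called absolute, the constants $c,C$ depend only on $\kappa,\eps,L$ and may change from line to line. By \eqref{eq:delta}, taking $c$ small makes $N$ as large as we need. As usual, we assume that the minima in our constructions are attained, and we do not discuss measurability. Results of \cite{LM2} are numbered as in its arXiv version of August 2016.

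\section{Preliminary estimates}

Assumptions \ref{a:sb} and \ref{a:noise} extend from $F-F$ to the span of $F$ by homogeneity. They then extend to $\cH$, by the portmanteau theorem and Fatou's lemma respectively. Put
\[
\theta=\frac{\kappa^2\eps}{2L^2}\le\frac12,\qquad\Lambda(u)=\E\xi u(X).
\]
Since $F$ is convex, every $f\in F$ satisfies
\begin{equation}\label{eq:proj}
\Lambda(f-f^*)\le0,\qquad\cE(f)=\|f-f^*\|_{L_2}^2-2\Lambda(f-f^*).
\end{equation}

For odd $k\le N$, take $k$ disjoint blocks of size $\lfloor N/k\rfloor\ge N/(2k)$ in the second half of the sample. Let $\Med_k(\phi)$ be the median of the $k$ block averages of $\phi$. Note that $\Med_k(-\phi)=-\Med_k(\phi)$. Comparisons of this kind follow the testing approach of Le Cam and Birg\'e \cite{B}, in the median-of-means form used in \cite{LL,LuM}.

\begin{Lemma}\label{l:mom}
Fix $f,g\in F$, $u\in\cH$ and an odd $k\le N$. Each of the following holds with probability at least $1-e^{-k/3}$.
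\begin{enumerate}
\item[(a)] If $k\le\eps N/64$, then
\[
\Med_k(\ell_f-\ell_g)\ge\theta\|f-f^*\|^2-50\|g-f^*\|^2-2\Lambda(f-g)-20\sigma\sqrt{k/N}\,\|f-g\|.
\]
\item[(b)] $\big|\Med_k((Y-g)u)-\Lambda(u)\big|\le\big(10\sigma\sqrt{k/N}+50\|g-f^*\|\big)\|u\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P_B$ be the average over one block. For (a), write
\[
\ell_f-\ell_g=(f-f^*)^2-(g-f^*)^2-2\xi(f-g).
\]
Each of the estimates
\begin{gather*}
P_B(f-f^*)^2\ge\theta\|f-f^*\|^2,\qquad P_B(g-f^*)^2\le50\|g-f^*\|^2,\\
|P_B\xi(f-g)-\Lambda(f-g)|\le10\sigma\sqrt{k/N}\,\|f-g\|
\end{gather*}
fails with probability at most $1/50$. The first follows from Assumption \ref{a:sb} and Chernoff's bound $\Pr(\mathrm{Bin}(m,\eps)<m\eps/2)\le e^{-m\eps/8}$, as the block size $m$ is at least $32/\eps$. The others are Markov's and Chebyshev's inequalities. By Hoeffding's inequality, all three hold on more than half of the blocks, except with probability $e^{-2(0.44)^2k}\le e^{-k/3}$.

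For (b), write $(Y-g)u=\xi u+(f^*-g)u$. Apply Chebyshev's inequality to the first term, and Markov's inequality to the second, whose $L_1$ norm is at most $\|g-f^*\|\|u\|$. Then conclude in the same way.
\end{proof}

\section{Proof of Theorem \ref{t:rerm}}

In this section $\|\cdot\|=\|\cdot\|_{L_2}$ and $L=1$; the procedure does not use this norm. Let $P_N$ refer to the first half of the sample, and put $h=\sigma^2/N$ and $\Delta^2=r_*^2+r_0^2\ge2h$.

Say that $g\in F$ is \emph{on the path} if it minimizes $P_N\ell_f$ in $F_{\Psi(g)}$. If $\Psi(g)>\inf_F\Psi$, Lagrange duality shows that such a $g$ is a RERM for some $\lambda\ge0$. Otherwise $g$ minimizes $P_N\ell_f$ among the minimizers of $\Psi$, which is the meaning of $\lambda=\infty$. It therefore suffices to select a point on the path.

For each integer $0\le i\le\lceil N/\delta\rceil$, consider the points on the path with $(i-1)h<P_N\ell_g\le ih$. If there are any, let $g_i$ be one with the smallest value of $\Psi$; we only use such indices. The definition of the path shows that $\Psi(g_i)$ decreases with $i$.

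Let $k_{ii'}$ be the least odd integer that is at least $6\log((2+|i-i'|)/\delta)$. By \eqref{eq:delta}, $k_{ii'}\le\eps N/64$. Set $p_{ii'}=400hk_{ii'}/\theta$ and
\[
T(i,i')=\Med_{k_{ii'}}(\ell_{g_i}-\ell_{g_{i'}})+\sgn(i'-i)\,p_{ii'},\qquad S(i)=\max_{i'}T(i,i').
\]
In the spirit of Lepski's method \cite{Lep}, we return $\hat f=g_{\hat\imath}$, where $\hat\imath$ is the largest index with
\[
S(\hat\imath)\le\max\big\{\min_iS(i),\,2C_1r_0^2\big\},
\]
and $C_1$ is the constant in \eqref{eq:key} below. The penalty depends on $|i-i'|$ rather than on the number of candidates; this is what avoids a factor $\log N$.

\medskip
\noindent{\bf Step 1: a good candidate.} With probability at least $1-\delta'-\delta$, both \eqref{eq:adm} and $P_N\xi^2\le\sigma^2/\delta$ hold. The empirical minimizer in $F^*$ is on the path, and its empirical loss is at most $P_N\xi^2$. It therefore belongs to one of our cells, say $i^*$. Then $g^*=g_{i^*}\in F^*$. With $u^*=g^*-f^*$ and $Z=P_N\xi u^*-\Lambda(u^*)$,
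\[
P_N\ell_{g^*}-P_N\ell_{f^*}=P_N(u^*)^2-2\Lambda(u^*)-2Z\le h.
\]
If $\|u^*\|\ge r_*$, then \eqref{eq:adm} and \eqref{eq:proj} give $\theta_0\|u^*\|^2/2\le h$. So in all cases $\|u^*\|\le C\Delta$ and $|Z|\le C\Delta^2$. The last display now yields
\begin{equation}\label{eq:good}
\cE(g^*)\le C\Delta^2,\qquad P_N\ell_{g^*}\ge P_N\ell_{f^*}-C\Delta^2.
\end{equation}

\noindent{\bf Step 2: a large index forces a large risk.} For $j\ge0$, let $f_j$ minimize $\Psi$ in the deterministic set $\{f\in F:\cE(f)\le2^jh\}$. Then
\[
\E|P_N\ell_{f_j}-P_N\ell_{f^*}|\le\cE(f_j)+2\sigma\|f_j-f^*\|/\sqrt N\le3\cdot2^jh.
\]
By Markov's inequality, with probability at least $1-\delta$ we have $P_N\ell_{f_j}-P_N\ell_{f^*}\le6\cdot4^jh/\delta$ for every $j$.

Let $i>i^*$, put $x=\max\{1,\cE(g_i)/h\}$, and choose $j$ with $x\le2^j<2x$. Then $\Psi(f_j)\le\Psi(g_i)$. Since $g_i$ is on the path, $P_N\ell_{g_i}\le P_N\ell_{f_j}$. Together with \eqref{eq:good}, this gives
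\[
i-i^*\le1+24x^2/\delta+C\Delta^2/h,
\]
and hence $p_{ii^*}\le C(h\log x+\Delta^2)$. As $\log x\le\tau x+\log(1/\tau)$ for every $\tau>0$,
\begin{equation}\label{eq:pen}
2p_{ii^*}\le\frac\theta4\cE(g_i)+C\Delta^2\qquad\text{for every }i>i^*.
\end{equation}

\noindent{\bf Step 3: the tests.} Condition on the first half of the sample, and apply Lemma \ref{l:mom}(a) to each pair $(g_i,g^*)$ with $i\ne i^*$. The total probability of failure is at most $2\delta^2\sum_{n\ge3}n^{-2}\le\delta$. We have
\[
20\sqrt{hk_{ii^*}}\,\|g_i-g^*\|\le\frac\theta2\big(\|g_i-f^*\|^2+\|u^*\|^2\big)+p_{ii^*},
\]
so \eqref{eq:proj} and \eqref{eq:good} give
\[
\Med_{k_{ii^*}}(\ell_{g_i}-\ell_{g^*})\ge\frac\theta2\cE(g_i)-C\Delta^2-p_{ii^*}.
\]
For $i<i^*$ the penalty in $T(i,i^*)$ cancels the last term. For $i>i^*$ use \eqref{eq:pen}, and for $i=i^*$ use \eqref{eq:good}. Thus, for every $i$,
\begin{equation}\label{eq:key}
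T(i,i^*)\ge\frac\theta4\cE(g_i)-C_1\Delta^2.
\end{equation}
Since $T$ is antisymmetric, $S(i^*)\le C_1\Delta^2$. Hence $T(\hat\imath,i^*)\le S(\hat\imath)\le2C_1\Delta^2$, and \eqref{eq:key} gives
\[
\|\hat f-f^*\|^2\le\cE(\hat f)\le12C_1\Delta^2/\theta.
\]
Finally, if $r_*\le r_0$ then $S(i^*)\le2C_1r_0^2$, so $\hat\imath\ge i^*$ and $\hat f\in F^*$. In that case the error is also at most $\diam F^*$. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:main}

We take $c_0$ to be a small absolute multiple of $\eps^2$, $A\ge1$ to be a large absolute multiple of $1/\theta$, and $\beta=10A$. For $j\ge0$ put
\[
r_j=2^jr_0,\qquad d_j=N\min\{c_0,r_j^2/\sigma^2\}=\min\{c_0N,4^j\log(1/\delta)\}\ge2.
\]

The procedure halves its error from one scale to the next, like the successive packings of \cite{N,PN}. The new point is that the class changes with the scale: at scale $r_j$ we keep only the $r_j$-regular functions. When $f^*$ is no longer among them, the remaining steps are too short to do harm, so no stopping rule is needed. We begin from a very rough estimate, constructed in Section \ref{s:start}.

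\begin{Proposition}\label{p:start}
There are statistics $z\in F$ and $\hat R$ such that, with probability at least $1-\delta/2$,
\[
\|z-f^*\|\le\hat R\le e^{4N}(\Gamma+\sigma).
\]
\end{Proposition}

Let $G_j$ be the set of $r_j$-regular functions. It need not be convex, but it is locally small because the sets $F_\rho$ are nested.

\begin{Lemma}\label{l:order}
Let $S\subset G_j$ be finite. If $S$ is $r_j$-separated and $\diam S\le\beta r_j$, then $|S|\le e^{d_j}$. If $S$ is $(r_j^2/b)$-separated and $\diam S\le2r_j$, then $\sigma\ell^*(S)\le\sqrt Nr_j^2$.
\end{Lemma}

\begin{proof}
Let $f$ maximize $\Psi$ in $S$. Then $S\subset F_{\Psi(f)}\cap B(f,\diam S)$, and $f$ is $r_j$-regular.
\end{proof}

Fix a maximal $r_j$-separated subset $V_j$ of $G_j$. For $v\in V_j$, put
\[
C_j(v)=G_j\cap B(v,r_j),\qquad m_j(v)=\sup_{g\in C_j(v)}\Lambda(g-v).
\]
The number $m_j(v)$ corrects for replacing a cell by its centre, and it vanishes when $b=0$. We estimate it by chaining one-dimensional mean estimators, an idea due to Bartl and Mendelson \cite{BM}.

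\begin{Lemma}\label{l:chain}
There is a statistic $\hat m_j(v)$ such that, if $\|v-f^*\|\le5Ar_j$, then with probability at least $1-2e^{-4d_j}$,
\[
|\hat m_j(v)-m_j(v)|\le CAr_j^2,
\]
where $C$ is absolute.
\end{Lemma}

\begin{proof}
All constants in this proof are absolute. Write $r=r_j$. If $b\le20r$, take $\hat m_j(v)=0$, since $0\le m_j(v)\le br\le20r^2$. Otherwise $n=Nr^2/\sigma^2$ satisfies $d_j\le n<N/400$.

Let $S\ni v$ be a maximal $(r^2/b)$-separated subset of $C_j(v)$. By Lemma \ref{l:order}, its finite subsets have Gaussian width at most $r\sqrt n$. So $S$ is finite, by Sudakov's inequality. Also,
\[
\big|m_j(v)-\max_{g\in S}\Lambda(g-v)\big|\le b\cdot r^2/b=r^2.
\]
The majorizing measure theorem \cite{T} provides sets $S_s\subset S$ with $|S_s|\le2^{2^s}$ and
\[
\sup_{g\in S}\sum_{s\ge0}2^{s/2}\|g-\pi_sg\|\le C\ell^*(S)\le Cr\sqrt n,
\]
where $\pi_sg$ is a nearest point to $g$ in $S_s$. Define $s_0$ by $n<2^{s_0}\le2n$, and let $s_1\ge s_0$ be the largest integer with $19\cdot2^{s_1}\le N$. Put $D_{s_0}g=\pi_{s_0}g-v$, and $D_sg=\pi_sg-\pi_{s-1}g$ for $s>s_0$. Then
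\begin{equation}\label{eq:links}
\sum_{s=s_0}^{s_1}2^{s/2}\|D_sg\|\le Cr\sqrt n,\qquad\sum_{s=s_0}^{s_1}\|D_sg\|\le Cr,\qquad\|g-\pi_{s_1}g\|\le Cr^2/\sigma.
\end{equation}
Define
\[
\hat m_j(v)=\max_{g\in S}\sum_{s=s_0}^{s_1}\Med_{18\cdot2^s+1}\big((Y-v)D_sg\big).
\]
There are at most $e^{2\cdot2^s}$ distinct functions $D_sg$ at level $s$. Hence Lemma \ref{l:mom}(b) holds for all of them and at all levels, except with probability $\sum_{s\ge s_0}e^{-4\cdot2^s}\le2e^{-4d_j}$. On this event, the sum for $g$ differs from $\Lambda(g-v)$ by at most
\[
\sum_{s=s_0}^{s_1}\Big(10\sigma\sqrt{19\cdot2^s/N}+250Ar\Big)\|D_sg\|+\sigma\|g-\pi_{s_1}g\|,
\]
which is at most $CAr^2$ by \eqref{eq:links}.
\end{proof}

\noindent{\bf The procedure.} Let $k_j$ be the least odd integer that is at least $12d_j$. Then $k_j\le13d_j\le\eps N/64$. For $v,w\in V_j$ set
\[
T_j(v,w)=\Med_{k_j}(\ell_v-\ell_w)-2\hat m_j(v)+2\hat m_j(w).
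\]
Let $J$ be the least $j\ge0$ with $Ar_j\ge\hat R$, and put $z_J=z$. For $j=J-1,\dots,0$, consider $U_j=V_j\cap B(z_{j+1},3Ar_j)$, which is finite by Lemma \ref{l:order}, and choose
\[
z_j\in\argmin_{v\in U_j}\max_{w\in U_j}T_j(v,w).
\]
If $U_j$ is empty, put $z_j=z_{j+1}$. Finally,
\[
\hat f\in\argmin\{\Psi(f):f\in F\cap B(z_0,Ar_0)\}.
\]
When the sets $F_\rho$ are closed and convex, this minimum is attained by weak compactness.

\begin{Lemma}\label{l:step}
If $f^*\in G_j$, there is an event of probability at least $1-3e^{-3d_j}$ on which $\|z_{j+1}-f^*\|\le Ar_{j+1}$ implies $\|z_j-f^*\|\le Ar_j$.
\end{Lemma}

\begin{proof}
The set $U^*=V_j\cap B(f^*,5Ar_j)$ is deterministic, and $|U^*|\le e^{d_j}$ by Lemma \ref{l:order}. Fix $v^*\in V_j$ with $f^*\in C_j(v^*)$. With probability at least $1-3e^{-3d_j}$, for every $v\in U^*$, Lemma \ref{l:chain} holds for $v$ and Lemma \ref{l:mom}(a) holds for the pair $(v,v^*)$ with $k=k_j$.

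By \eqref{eq:proj},
\[
\Lambda(v-f^*)+m_j(v)=\sup_{g\in C_j(v)}\Lambda(g-f^*)\le0,
\]
with equality for $v=v^*$. Therefore $-\Lambda(v-v^*)-m_j(v)+m_j(v^*)\ge0$. Moreover, $\sigma\sqrt{k_j/N}\le4r_j$, $\|v^*-f^*\|\le r_j$ and $\|v-v^*\|\le6Ar_j$. It follows that, for an absolute constant $C_2$ and every $v\in U^*$,
\begin{equation}\label{eq:step}
T_j(v,v^*)\ge\theta\|v-f^*\|^2-C_2Ar_j^2.
\end{equation}
If $\|z_{j+1}-f^*\|\le2Ar_j$, then $v^*\in U_j\subset U^*$. By antisymmetry and \eqref{eq:step}, $\max_{w\in U_j}T_j(v^*,w)\le C_2Ar_j^2$. Hence $T_j(z_j,v^*)\le C_2Ar_j^2$, and a second use of \eqref{eq:step} gives $\theta\|z_j-f^*\|^2\le2C_2Ar_j^2$. The claim follows once $A\ge2C_2/\theta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.} We may assume that $\gamma(f^*)<\infty$. Let $j_0$ be the least $j\ge0$ with $r_j>\gamma(f^*)$, and let $J^*$ be the least $j\ge0$ with $Ar_j\ge e^{4N}(\Gamma+\sigma)$. Put
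\[
j_*=\max\{j_0,\,J^*-\lfloor e^{c_0N}\rfloor\}.
\]
These indices are deterministic, and $f^*\in G_j$ for every $j\ge j_*$. The events of Lemma \ref{l:step} for $j_*\le j<J^*$ all hold, except with probability at most
\[
3\sum_{j\ge0}\delta^{3\cdot4^j}+3e^{c_0N}e^{-3c_0N}\le4\delta^3+3\delta^2\le\delta/2.
\]
Intersect them with the event of Proposition \ref{p:start}, on which $J\le J^*$ and $\|z_J-f^*\|\le Ar_J$. By induction, $\|z_{j'}-f^*\|\le Ar_{j'}$ for $j'=\min\{J,j_*\}$.

Suppose first that $j_*=0$. Then $f^*\in B(z_0,Ar_0)$, so $\Psi(\hat f)\le\Psi(f^*)$. Hence
\[
\|\hat f-f^*\|\le\min\{2Ar_0,\diam F^*\}\le2A\nu.
\]

Now suppose that $j_*\ge1$. We always have $\|z_j-z_{j+1}\|\le3Ar_j$, and so $\|\hat f-f^*\|\le5Ar_{j_*}$. If $j_*=j_0$, then $r_{j_*}\le2\gamma(f^*)$. Otherwise, since $N$ is large and $\sigma/\sqrt N\le r_0\le r_{j_*}/2$,
\[
r_{j_*}\le4e^{4N}2^{-e^{c_0N}}(\Gamma+\sigma)\le\tfrac12\exp(-e^{c_0N/2})\,\Gamma+\tfrac14r_{j_*}.
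\]
Thus $r_{j_*}\le\exp(-e^{c_0N/2})\,\Gamma$, which completes the proof. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c:minimax}.} Let $l$ be the least integer with $4^{l-1}\ge\beta$, and put $c_1=c_0/l$. For $t\ge s$ and $f\in F^*$, the set $F^*\cap B(f,4t)$ is covered by $e^{H(F^*,s)}$ balls of radius $t$ with centres in $F^*$. Iterating $l$ times, with $s=r/4$,
\[
\log\cM\big(F^*\cap B(f^*,\beta r),r\big)\le l\,H(F^*,r/4).
\]
So \eqref{eq:E} holds at $f^*$ whenever $r>4\sqrt l\,\bar\gamma_N(F^*,c_1)$, and \eqref{eq:W} is void. Also $\Gamma\le\bar\gamma_N(F^*,c_1)$. This proves the first inequality. For $N'=\lfloor c_1N/36\rfloor$ we have $\bar\gamma_N(F^*,c_1)\le\bar\gamma_{N'}(F^*,36)$, so the second follows from Theorem \ref{t:lower}. \qed

\section{Lower bounds}\label{s:lower}

\subsection{Proof of Theorem \ref{t:lower}}

The usual bound on the mutual information is useless as $\sigma\to0$. We use a self-similar prior instead, whose fine scales act as noise for the coarsest one. Superposing codewords at geometric scales is an idea from the lower bounds for sparse recovery in \cite{DIPW}.

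Let $0<r<\bar\gamma_N(K,36)$, and put $s=r/6$ and $x=\min\{1,s^2/\sigma^2\}$. Then $H(K,s)\ge H(K,r)>36Nx$. In particular $K$ contains a segment of length $6s$, so that $H(K,s)\ge\log7$. Hence there are $f_0\in K$ and a finite $s$-separated set $V\subset K\cap B(f_0,4s)$ with
\[
\log|V|\ge\max\{36Nx,\log7\}\ge18Nx+\tfrac12\log7.
\]
Let $v_0,v_1,\dots$ be independent and uniform on $V$, and set
\[
f=\frac{15}{16}\sum_{k\ge0}16^{-k}v_k=\frac{15}{16}v_0+\frac1{16}f'.
\]
Then $f\in\mathrm{conv}(V)\subset K$. The function $f'$ is independent of $v_0$ and has the same law as $f$.

The points $\frac{15}{16}v+\frac1{16}f_0$, $v\in V$, are $\frac{15}{16}s$-separated, and $f$ is within $s/4$ of the one with $v=v_0$. As $\frac14+\frac15<\frac{15}{32}$, an estimate within $s/5$ of $f$ determines $v_0$.

Condition on the design. Let $Z=(f(X_i))_{i\le N}$ and $Z'=(f'(X_i))_{i\le N}$, and let $W$ be standard Gaussian in $\R^N$. For $\sigma>0$ the differential entropies $\mathsf h$ below are finite, because $Z$ is bounded, and
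\begin{align*}
I(v_0;Z+\sigma W)&=\mathsf h(Z+\sigma W)-\mathsf h(Z'/16+\sigma W)\\
&=\mathsf h(Z+\sigma W)-\mathsf h(Z'+16\sigma W)+N\log16\le N\log16.
\end{align*}
The inequality holds since $Z'$ is distributed as $Z$, and adding independent noise increases entropy. The same bound holds for $\sigma=0$, by the weak lower semicontinuity of mutual information.

On the other hand, comparison with the law of the data under $f_0$ shows that the information averaged over the design is at most $N(4s)^2/(2\sigma^2)$. So the sample carries information at most $8Nx$ about $v_0$. Since $8Nx+\log2<\frac34\log|V|$, Fano's inequality shows that any guess of $v_0$ is wrong with probability greater than $1/4$. Thus $\cR_N(K)\ge s/5=r/30$.

For the second bound, let $0<t<\min\{\diam K,r_0/\sqrt2\}$, and take two points of $K$ at distance $t$. The Kullback--Leibler divergence between the two laws of the sample is at most $Nt^2/(2\sigma^2)\le\frac14\log(1/\delta)$. By the Bretagnolle--Huber inequality \cite{Ts}, the two error probabilities of any test add up to at least $\frac12\delta^{1/4}>2\delta$. Hence $\cR_N(K)\ge t/2$, and the claim follows since $2\sqrt2<3$. \qed

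\subsection{The additional hypotheses are needed}

Write $|\cdot|$ for the Euclidean norm. We use one simple fact twice. If $K$ lies within distance $\tau$ of a line, then projecting onto that line gives
\begin{equation}\label{eq:line}
H(K,r)\le\log17\qquad\text{for }r\ge4\tau.
\end{equation}

\begin{Proposition}
Fix $N$ and $\delta$ as in \eqref{eq:delta}, and $0<\tau<1$. Let $F$ be the class of linear functionals on $\R^d$ and $\Psi(t)=|t|$. For a unit vector $u$, let $X\sim\mathcal N(0,\tau^2I+uu^\top)$ and $Y=\inr{X,u}$. Given the $L_2$ norm and $\sigma=\tau$, the procedure of Corollary \ref{c:minimax} has error at most $C\tau$ with probability at least $1-\delta$, where $C$ is absolute. However, if $d$ is large enough:
\begin{enumerate}
\item[(a)] with probability at least $0.9$, every RERM, for every $\lambda>0$, has error at least $1/2$;
\item[(b)] for every procedure that is not given the covariance of $X$, there is some $u$ for which the error is at least $1/2$ with probability at least $0.9$.
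\end{enumerate}
\end{Proposition}

\begin{proof}
Here $\|t\|_{L_2}^2=\tau^2|t|^2+\inr{t,u}^2$, and $F^*$ is the Euclidean unit ball. It lies within $L_2$ distance $\tau$ of the line $\R u$, so the upper bound follows from \eqref{eq:line}.

Let $\pi$ be the Euclidean projection onto the span of the $2N$ design points. In coordinates in which $u=e_1$, we have $X_i=(Y_i,\tau g_i)$ with standard Gaussian $g_i\in\R^{d-1}$. If $s_{\min}$ is the least singular value of the matrix with rows $g_i$, then
\[
|\pi u|\le\frac{|(Y_i)_i|}{\tau s_{\min}}\longrightarrow0\quad\text{in probability, as }d\to\infty.
\]
The vector $\pi u$ fits the data exactly, so every RERM $\hat t$ has $|\hat t|\le|\pi u|$. Its error is at least $1-\inr{\hat t,u}\ge1-|\pi u|$. The same argument applies to a RERM computed on part of the sample. This proves (a).

For (b), let $u$ be uniform on the sphere. Given the data, the law of $u-\pi u$ is invariant under rotations of the kernel of $\pi$. So for any data-dependent unit vector $e$, we have $\E\inr{e,u-\pi u}^2\le1/(d-2N)$. Hence $\inr{e,u}\to0$ in probability, uniformly in the choice of $e$. But an error below $1/2$ forces $\inr{\hat t,u}>1/2$ and $|\hat t|<1+1/(2\tau)$.
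\end{proof}

Next, when $b\ne0$ the minimax rate of Gaussian regression may be out of reach, even if $F^*$ and $\mu$ are known. So \eqref{eq:W} cannot simply be dropped.

\begin{Proposition}
Let $N$ be large and $\tau=N^{-1/4}$. Let $X=(x_0,X')$ be standard Gaussian in $\R\times\R^d$, let $\Psi\equiv0$, and let $F$ be indexed by the cone $\{(a,v):0\le a\le\tau,\ |v|\le\tau a\}$. With $\sigma=3$, we have $\bar\gamma_N(F,c_1)\le6N^{-1/2}$. However, if $d$ is large enough, then for every procedure there is a target satisfying Assumption \ref{a:noise} for which the error is at least $N^{-1/4}/4$ with probability at least $1/3$.
\end{Proposition}

\begin{proof}
The cone lies within distance $\tau^2$ of a line, so the first claim follows from \eqref{eq:line}.

Consider the targets $Y_0=\sqrt2W$ and $Y_w=\inr{X',w}+W$, where $|w|=1$. In each case $(X,\xi)$ is Gaussian and $\E\xi^2\le2$, so Assumption \ref{a:noise} holds. For $Y_0$ we have $f^*=0$. For $Y_w$, the projection of $(0,w)$ onto the cone has $a=\tau/(1+\tau^2)$, and so $\|f^*\|\ge\tau/2$.

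It remains to show that, for a uniformly distributed $w$, the two laws of the sample merge in total variation as $d\to\infty$. Write $w=g/|g|$ with $g$ standard Gaussian, and let $\mathbb X$ be the matrix with rows $X_i'$. We have $\mathbb X(w-g/\sqrt d)\to0$ in probability. Because of the additive Gaussian noise, replacing $w$ by $g/\sqrt d$ therefore changes the law by $o(1)$ in total variation. After this replacement, the responses given the design are centred Gaussian with covariance $I+\mathbb X\mathbb X^\top/d$. This tends to $2I$, the covariance under $Y_0$.
\end{proof}

\begin{Remark}
The value of $\sigma$ is needed as well. Let $F$ be the constants and $\Psi(t)=|t|$. If $Y\equiv1$, our bounds tend to $0$ with $\sigma$. If $Y=1$ with probability $1-p$ and $Y=1-1/p$ otherwise, then $F^*=\{0\}$ and they force $\hat f=0$. For $p\ll1/N$ the two samples coincide with high probability, so a procedure that ignores $\sigma$ cannot satisfy both.
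\end{Remark}

\section{Examples}

\noindent{\bf Example: Gaussian fixed points.} Suppose that $F^*$ is convex and that
\begin{equation}\label{eq:gauss}
\ell^*\big(F^*\cap B(f^*,r)\big)\le c\sqrt N\,r\min\{1,r/\sigma\}
\end{equation}
for a small enough $c$. By convexity, $\ell^*(F^*\cap B(f^*,tr))\le t\,\ell^*(F^*\cap B(f^*,r))$ for $t\ge1$. This gives \eqref{eq:W}, and by Sudakov's inequality also \eqref{eq:E}, at every scale $r'\ge r$. Thus $\gamma(f^*)\le r$, for any $b$. Theorem \ref{t:main} therefore yields the Gaussian fixed points of \cite[Theorem 5.2]{LM2} without the subgaussian assumption. The term $\lambda\Psi(f^*)$ is replaced by $\nu^2$ and a doubly exponentially small remainder.

\medskip
In the next two examples $F=\{\inr{t,\cdot}:t\in\R^d\}$, $X$ is isotropic, and Assumptions \ref{a:sb} and \ref{a:noise} hold. We may take $L=1$ and $b=0$.

\medskip
\noindent{\bf Example: $\ell_p$ regularization for $0<p<2$.} The entropy numbers of $\ell_p$ balls \cite[Section 3.2]{ET} give
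\[
\log\cM(\rho B_p^d,r)\le C_p(\rho/r)^{2p/(2-p)}\log(ed)\qquad\text{for all }r>0.
\]
Insert this in \eqref{eq:E}, with $\Psi(t)=\|t\|_p$ and $\rho=\|t^*\|_p\ge\|t^*\|_2$. With probability at least $1-\delta$,
\[
\|\hat t-t^*\|_2^2\le C_{p,\kappa,\eps}\max\Big\{\rho^p\Big(\frac{\sigma^2\log(ed)}N\Big)^{1-p/2},\ \rho^2\Big(\frac{\log(ed)}N\Big)^{2/p-1},\ \nu^2\Big\}.
\]
The remainder in Theorem \ref{t:main} has been absorbed by the second term.

For $1<p<2$, the bound of \cite[Theorem 5.4]{LM2} is at least of order $\sigma\rho\,d^{1-1/p}/\sqrt N$, and it requires a subgaussian design. For $p<1$, the first term above is the minimax rate of \cite{RWY}, which \cite{LM2} points out is not reached by its method. For $p\ge1$, Corollary \ref{c:minimax} also gives the correct logarithmic factors. In particular, for $p=1$ it closes the logarithmic gap left by \cite[Theorem 4.2]{LM2}, and it does not need $\log d$ moments of the coordinates.

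\medskip
\noindent{\bf Example: sparsity.} Since $\gamma(f^*)$ only sees $F^*$ near $f^*$, the same procedure gives sparsity-dependent rates of the kind studied in \cite{LM1}. Let $\Psi(t)=\|t\|_1$, and suppose that $t^*$ has $s\ge1$ nonzero coordinates. Every $t\in F^*$ satisfies $\|t-t^*\|_1\le2\sqrt s\|t-t^*\|_2$, so the left side of \eqref{eq:gauss} is at most $Cr\sqrt{s\log(ed/s)}$. If $N\ge Cs\log(ed/s)$, then with probability at least $1-\delta$,
\[
\|\hat t-t^*\|_2\le C\sigma\sqrt{\frac{s\log(ed/s)+\log(1/\delta)}N}+C\exp(-e^{cN})\|t^*\|_2.
\]

\section{Conclusions}

\begin{enumerate}
\item Not knowing $\Psi(f^*)$ costs only constant factors. With a suitable $\hat\lambda$, RERM matches the small-ball bound for least squares in the true model, up to the unavoidable term $\nu$.
\item For convex $\Psi$ and $b=0$, the minimax rate of the true model is determined by its local entropy at all noise levels, and it can be attained adaptively. This requires knowledge of the $L_2$ metric, and RERM does not suffice.
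\end{enumerate}
Some questions remain open. When $b\ne0$, Theorem \ref{t:main} is only an upper bound, and we do not identify the optimal rate for every class. We have not removed the term $\exp(-e^{cN})\Gamma$ from the pointwise bound. Finally, the procedure of Theorem \ref{t:main} is not computationally efficient.

\section{Proof of Proposition \ref{p:start}}\label{s:start}

Since $F$ may be unbounded, the number of scales between $\|f^*\|$ and the desired error can be too large for a union bound. For convex models we get around this by approximating them with subspaces. Losses that are exponential in $N$ are harmless, as they cost only $O(N)$ further scales.

\begin{Lemma}\label{l:sub}
Let $K\subset\cH$ be convex, and suppose that $H(K,t)\le n$ for an integer $n\ge1$. There is a subspace $E\subset\cH$ with $\dim E\le2n$ such that $\dist(f,E)\le12(n+1)t$ for every $f\in K$.
\end{Lemma}

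\begin{proof}
The set $K$ contains no $n$-dimensional ball of radius $4t$, since a volume comparison would then give $H(K,t)\ge n\log4$.

Suppose first that $K$ is bounded. If all $n$-simplices with vertices in $K$ are degenerate, then $K$ lies in a subspace of dimension at most $n$. Otherwise, take such a simplex whose volume is at least half of the supremum, and let $h_0,\dots,h_n$ be its heights. Its inradius $(\sum_i1/h_i)^{-1}$ is less than $4t$, so $h_i<4(n+1)t$ for some $i$. Replacing the $i$-th vertex by $f\in K$ at most doubles the volume. So $f$ is within $2h_i$ of the affine hull of the other $n$ vertices. In both cases, there is an orthogonal projection $\Pi$ of rank at most $n$ with $\|f-\Pi f\|\le8(n+1)t$ on $K$.

In general, let $\Pi_m$ be such a projection for $K\cap B(0,m)$, and let $Q$ be a cluster point of $(\Pi_m)$ in the weak operator topology. Then $0\le Q\le I$, $\operatorname{tr}Q\le n$, and $\inr{(I-Q)f,f}\le64(n+1)^2t^2$ on $K$. Let $E$ be spanned by the eigenvectors of $Q$ whose eigenvalues exceed $1/2$. Then $\dim E\le2n$ and $\dist(f,E)^2\le2\inr{(I-Q)f,f}$.
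\end{proof}

\noindent{\bf Step 1: a rough estimate for convex models.} Assume that the sets $F_\rho$ are convex, and write $\bar\gamma=\bar\gamma_N(F^*,c_0)$. In this step, $\|\cdot\|_N$ is the empirical $L_2$ norm on the first half of the sample.

For $j\ge0$ put $t_j=2^j\sigma$, and let $K_j$ be the union of all $F_\rho$ with $H(F_\rho,t_j)\le c_0N$. The sets $K_j$ are convex and increase with $j$. Also $H(K_j,t_j)\le c_0N$, because any finite subset of $K_j$ lies in one of these $F_\rho$. Lemma \ref{l:sub} gives subspaces $E_j$, with orthogonal projections $\Pi_j$, such that
\[
\dim E_j\le4c_0N\le N,\qquad\|g-\Pi_jg\|\le Nt_j\quad\text{for }g\in K_j.
\]
Let $\hat\jmath$ be the least $j$ for which some $g\in K_j$ satisfies $\|Y-\Pi_jg\|_N\le2Ne^Nt_j$, and let $z'$ be such a $g$. If there is none, put $z'=0$.

Suppose that $\bar\gamma<\infty$, and let $j_1$ be the least $j\ge0$ with $t_j>\bar\gamma$. Then $f^*\in K_{j_1}$ and $t_{j_1}\le2(\bar\gamma+\sigma)$. Let $\phi_i=(\sum_le_l^2)^{1/2}$, where $(e_l)$ is an orthonormal basis of $E_i+E_{i+1}$. Then $\E\phi_i^2\le2N$, and $|u|\le\|u\|\phi_i$ pointwise for $u\in E_i+E_{i+1}$. Each of the following fails with probability at most $e^{-\eps^2N/8}$:
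\begin{enumerate}
\item[(i)] $\|Y-\Pi_{j_1}f^*\|_N\le2Ne^Nt_{j_1}$;
\item[(ii)] $\sum_{i<j_1}t_i\|\phi_i\|_N\le\sqrt{2N}\,e^Nt_{j_1}$;
\item[(iii)] $\|u\|_N^2\ge\theta\|u\|^2$ for every $u\in E_{j_1}$.
\end{enumerate}
The first two follow from Markov's inequality. For (iii), the sets $\{|u|\ge\kappa/L\}$, $u\in E_{j_1}$, form a class whose VC dimension is at most an absolute multiple of $c_0N$. By the VC law of large numbers \cite[Section 8.3]{V}, the expected largest deviation between their empirical and true measures is at most an absolute multiple of $\sqrt{c_0}$, and hence at most $\eps/4$. By the bounded differences inequality, the largest deviation exceeds $\eps/2$ with probability at most $e^{-\eps^2N/8}$. Now apply Assumption \ref{a:sb} to the vectors with $\|u\|=1$.

Assume that (i)--(iii) hold. By (i), $\hat\jmath\le j_1$. For $\hat\jmath\le i<j_1$ we have $z'\in K_i$, so $\Pi_iz'-\Pi_{i+1}z'$ is an element of $E_i+E_{i+1}$ of norm at most $3Nt_i$. Therefore
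\begin{align*}
\|\Pi_{j_1}(z'-f^*)\|_N&\le3N\sum_{i<j_1}t_i\|\phi_i\|_N+\|\Pi_{\hat\jmath}z'-Y\|_N+\|Y-\Pi_{j_1}f^*\|_N\\
&\le9N^{3/2}e^Nt_{j_1}.
\end{align*}
Both $z'$ and $f^*$ are within $Nt_{j_1}$ of $E_{j_1}$. So (iii) gives, for large $N$,
\[
\|z'-f^*\|\le\big(9\theta^{-1/2}N^{3/2}e^N+2N\big)t_{j_1}\le e^{2N}(\bar\gamma+\sigma).
\]

\noindent{\bf Step 2: the radius.} If the sets $F_\rho$ are not all convex, put $z'=0$. Now let $\|\cdot\|_N$ refer to the second half of the sample. For $g\in\{0,z'\}$, set
\[
R(g)=\theta^{-1/2}\big(\|Y-g\|_N+e^N\sigma\big).
\]
Condition on the first half. By Markov's inequality and Chernoff's bound, except with probability $5e^{-\eps N/8}$, we have $\|\xi\|_N\le e^N\sigma$ and
\[
\sqrt\theta\,\|g-f^*\|\le\|g-f^*\|_N\le e^N\|g-f^*\|\qquad\text{for both }g.
\]
On this event,
\[
\|g-f^*\|\le R(g)\le\theta^{-1/2}e^N\big(\|g-f^*\|+2\sigma\big).
\]
Let $z$ minimize $R$ in $\{0,z'\}$, and put $\hat R=R(z)$. For large $N$, it follows that $\|z-f^*\|\le\hat R\le e^{4N}(\Gamma+\sigma)$. The total probability of failure is at most $8e^{-\eps^2N/8}$, which is at most $\delta/2$ by \eqref{eq:delta}. \qed

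\end{document}
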